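\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\newtheorem*{CorA}{Corollary A1}
\newtheorem*{CorB}{Corollary A2}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\vp}{\varphi}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\KO}{\textup{(KO)}}
\newcommand{\KOs}{\textup{(KO$^*$)}}

\begin{document}

\title[Keller--Osserman conditions and volume growth]{The optimal Keller--Osserman condition for diffusion-type operators under volume growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58J05, 35J60, 35B53}
\keywords{Keller--Osserman condition, volume growth, weak maximum principle, weighted manifolds}

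\begin{abstract}
We study the inequality $Lu\ge b(x)f(u)\ell(|\nabla u|)$ on complete weighted manifolds, where $L$ is a non-linear diffusion-type operator, with no assumption on the curvature. We prove a Liouville theorem under an integral volume condition of Grigor'yan type and a new Keller--Osserman condition, and we show that both are optimal. For the $p$-Laplacian the new condition reduces to the classical one when $f$ is regular, but in general the classical condition is not sufficient, even on surfaces of finite area. For the mean curvature operator the new condition is weaker than the one used under curvature bounds.
\end{abstract}
\maketitle

\section{Introduction}

Let $f$ be continuous and non-decreasing, with $f(0)=0$ and $f>0$ on $\R^+=(0,+\infty)$, and put $F(t)=\int_0^tf$. By the theorems of Keller \cite{Ke} and Osserman \cite{Os}, all solutions of
\begin{equation}\label{poisson}
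\Delta u\ge f(u)
\end{equation}
on $\R^m$ are non-positive exactly when $F^{-1/2}\in L^1(+\infty)$. This condition remains sufficient on complete manifolds with $\mathrm{Ric}\ge-C(1+r^2)$, see \cite{MRS}. If $f(t)=t^\omega$ with $\omega>1$, the curvature bound may be replaced by $\log\vol B_r=O(r^2)$, see \cite{PRS}. For bounded solutions it is enough to have Grigor'yan's condition for stochastic completeness \cite{Gr,PRS0},
\begin{equation}\label{grig}
\frac r{\log(2+\vol B_r)}\notin L^1(+\infty).
\end{equation}

One would therefore expect that \eqref{grig} and $F^{-1/2}\in L^1(+\infty)$ together give the Liouville property. We shall see that this is false, and that the correct statement is the following. \emph{All solutions of \eqref{poisson}, on all complete manifolds satisfying \eqref{grig}, are non-positive if and only if}
\[
\int^{+\infty}\Bigl(\frac1{\log t}\int_t^{+\infty}\frac{ds}{f(s)}\Bigr)^{1/2}\frac{dt}t<+\infty .
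\]
This is the classical condition when $f(t)/t$ is non-decreasing, and it is strictly stronger in general.

We work in the setting of Mari, Rigoli and Setti \cite{MRS}. Let $M$ be a complete, connected, non-compact Riemannian manifold of dimension $m\ge2$. Let $r(x)$ be the distance from a fixed origin and $B_r$ the corresponding balls. Given a positive $D\in C^0(M)$, we write $dV_D=D\,dV$ and
\[
v(r)=\log(2+\vol_DB_r).
\]
By a solution of
\begin{equation}\label{main}
L_{D,\vp}u=\frac1D\diver\Bigl(D\,\frac{\vp(|\nabla u|)}{|\nabla u|}\nabla u\Bigr)\ge b(x)f(u)\ell(|\nabla u|)
\end{equation}
we mean a locally Lipschitz function on $M$ satisfying \eqref{main} weakly. Throughout the paper:
\begin{itemize}
\item $b\in C^0(M)$ is non-negative and $f\in C^0(\R)$;
\item $\vp\in C^0([0,+\infty))$ is strictly increasing and $\vp(0)=0$;
\item $\ell\in C^0([0,+\infty))$ is positive on $\R^+$, and we set $G=\vp/\ell$.
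\end{itemize}
A positive function $g$ is called $C$-increasing if $g(s)\le Cg(t)$ whenever $s\le t$.

Theorem A of \cite{MRS} asserts that $C^1$ solutions of \eqref{main} are non-positive or constant. Its principal hypotheses are these. The modified Bakry--Emery Ricci tensor is at least $-H^2(1+r^2)^{\beta/2}$, with $\beta\ge-2$, and $b\ge Cr^{-\mu}$ at infinity, with $\mu\geq0$. The four functions $f$, $\ell$, $t^\theta\vp'/\ell$ and $t^{\theta-1}\vp/\ell$ are $C$-increasing. One has $\mu+\beta/2\le1-\theta$, with strict inequality if $\theta\ge1$ or $\mu=0$. Finally,
\begin{equation}\tag{KO}
\frac1{K^{-1}(F(t))}\in L^1(+\infty),\qquad\text{where }K(t)=\int_0^t\frac{s\vp'(s)}{\ell(s)}\,ds .
\end{equation}

The theory was developed much further by Bianchini, Mari, Pucci and Rigoli \cite{BMPR}, whose results for general $f$ again rest on Ricci bounds. Their theorem under volume growth \cite[Theorem 10.33]{BMPR} is the closest to ours. It concerns $\vp$ of at most power growth, $\ell\ge c\vp/t^\chi$, and $f(t)\ge ct^\omega$ with $\omega>\chi$. For $\chi>0$ it requires
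\begin{equation}\label{old}
\begin{split}
&\liminf_{r\to+\infty}\frac{v(r)}{r^{\chi+1-\mu}}<+\infty\quad\text{if }\mu<\chi+1,\\
&\liminf_{r\to+\infty}\frac{v(r)}{\log r}<+\infty\quad\text{if }\mu=\chi+1.
\end{split}
\end{equation}
Integral volume criteria for the non-coercive inequality $-\Delta_pu\ge u^q$, which is a different problem, were recently obtained in \cite{QS}.

Our assumptions are as follows; $\chi$ corresponds to $1-\theta$.
\begin{itemize}
\item[($\chi$)] $G$ is bounded on $(0,1]$, and $t^{-\chi}G(t)$ is $C$-increasing on $\R^+$ for some $\chi>-1$.
\item[($b$)] $b(x)\ge\tilde b(r(x))$ for $r(x)\ge r_0$, where $\tilde b$ is continuous, positive and bounded. We set $\rho(r)=\int_{r_0}^r\tilde b^{1/(\chi+1)}$.
\item[($V$)] $\displaystyle\int^{+\infty}\Bigl(\frac{\rho}{v}\Bigr)^{1/\chi}\rho'\,dr=+\infty$ if $\chi>0$, and $\displaystyle\liminf_{r\to+\infty}\frac{v}{\rho}=0$ if $\chi\le0$.
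\end{itemize}
The new Keller--Osserman condition is
\begin{itemize}
\item[\KOs] there exist $T>0$, a Borel function $\zeta:[T,+\infty)\to[1,+\infty]$ and a non-increasing $\lambda:[1,+\infty)\to\R^+$ such that
\begin{gather*}
\int_T^{+\infty}\frac{dt}{\zeta(t)}<+\infty,\qquad\int_1^{+\infty}\lambda\,\frac{d\vp}{\vp}<+\infty,\\
G(s)\le\lambda(s)f(t)\quad\text{whenever }t\ge T\text{ and }1\le s<\zeta(t).
\end{gather*}
\end{itemize}
Condition \KO\ corresponds to the choice $\zeta=K^{-1}\circ F$, except that the associated $\lambda$ need not be monotone; see Remark \ref{rem}.

\begin{ThmA}
Assume $(\chi)$, $(b)$ and $(V)$. Let $u$ be a non-constant solution of \eqref{main}, and let $u^*=\sup_Mu$.
\begin{itemize}
\item[(i)] If $u^*<+\infty$, then $f(u^*)\le0$.
\item[(ii)] If $\liminf_{t\to+\infty}f(t)>0$ and \KOs\ holds, then $u^*<+\infty$.
\end{itemize}
In particular, if $f$ is as in \textup{(ii)} and positive on $\R^+$, every solution is non-positive or constant.
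\end{ThmA}

No monotonicity is required of $f$, $\ell$ or $t^\theta\vp'/\ell$. The curvature bound of \cite{MRS} gives $v=O(r^{1+\beta/2})$, or $v=O(\log r)$ if $\beta=-2$, by \cite[Section 2]{MRS}. Hence the geometric hypotheses there imply $(V)$, and so does \eqref{old} for $\chi>0$, $\mu\ge0$. The boundedness of $G$ near $0$ is automatic if $\chi\ge0$; for $\chi<0$ it takes the place of the assumption $\liminf_{t\to0}G(t)=0$ of \cite{MRS}.

Part (i) is a weak maximum principle at infinity. For $\Delta_p$ and $b\equiv\ell\equiv1$ it holds as soon as $(r/v(r))^{1/(p-1)}\notin L^1(+\infty)$. For $p=2$ this is Grigor'yan's theorem, and we are not aware of an earlier proof for $p\ne2$.

In the remaining statements we use the standard assumption
\begin{itemize}
\item[($F_1$)] $f(0)=0$, and $f$ is positive and $C$-increasing on $\R^+$.
\end{itemize}

\begin{CorA}
Let $p>1$, $0\le q<p-1$ and $\chi=p-1-q$. Let $b\ge Cr^{-\mu}$ for $r\gg1$, with $0\le\mu\le\chi+1$, and suppose that
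\begin{equation}\label{Vmu}
\begin{split}
&\Bigl(\frac{r^{1-\mu}}{v(r)}\Bigr)^{1/\chi}\notin L^1(+\infty)\quad\text{if }\mu<\chi+1,\\
&\frac1r\Bigl(\frac{\log r}{v(r)}\Bigr)^{1/\chi}\notin L^1(+\infty)\quad\text{if }\mu=\chi+1.
\end{split}
\end{equation}
If $f$ satisfies $(F_1)$ and
\begin{equation}\label{KOp}
\int^{+\infty}\Bigl(\frac1{\log t}\int_t^{+\infty}\frac{ds}{f(s)^{1/\chi}}\Bigr)^{\chi/(\chi+1)}\frac{dt}t<+\infty,
\end{equation}
then every solution of $\Delta_pu\ge b(x)f(u)|\nabla u|^q$ is non-positive or constant. If $f(t)/t^\chi$ is $C$-increasing for large $t$, then \eqref{KOp} is equivalent to the classical condition $F^{-1/(\chi+1)}\in L^1(+\infty)$.
\end{CorA}

In the critical case $\mu=\chi+1$, condition \eqref{Vmu} allows $v(r)\asymp(\log r)^{\chi+1}$, whereas \eqref{old} asks for polynomial volume growth along a sequence.

\begin{CorB}
Let $0<\chi\le1$, and let $b$ and $M$ be as in Corollary A1. If $f$ satisfies $(F_1)$ and $f^{-1/\chi}\in L^1(+\infty)$, then every solution of
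\[
\diver\Bigl(\frac{\nabla u}{\sqrt{1+|\nabla u|^2}}\Bigr)\ge b(x)f(u)\frac{|\nabla u|^{1-\chi}}{\sqrt{1+|\nabla u|^2}}
\]
is non-positive or constant.
\end{CorB}

For this inequality, \cite[Section 4]{MRS} and \cite{BMPR} assume a Ricci bound and the stronger condition $F^{-1/(\chi+1)}\in L^1(+\infty)$. For $f(t)=t^\chi\log^\nu(1+t)$ the range $\nu>\chi+1$ is thus enlarged to $\nu>\chi$.

The next result shows that both hypotheses are optimal. A \emph{model} is $\R^m$ with a smooth, complete, rotationally symmetric metric and $D\equiv1$.

\begin{ThmB}
Assume $(F_1)$ and let $m\ge2$.
\begin{itemize}
\item[(i)] If \KOs\ fails, then \eqref{main} with $b\equiv1$ has a positive non-constant $C^1$ solution on some model. The model has finite volume if $\vp$ is unbounded, and $\vol B_r=O(r)$ if $\vp$ is bounded.
\item[(ii)] Let $\chi\ge0$, and suppose that $G(t)\ge ct^\chi$ and $\vp(t)\ge ct^N$ on $(0,1]$ for some $c,N>0$. Let $\tilde b(r)=(1+r)^{-\mu}$, where $0\le\mu\le\chi+1$, and $\mu<1$ if $\chi=0$. Let $h>0$ be a non-decreasing function such that $(V)$ fails with $h$ in place of $v$. Then \eqref{main} with $b=\tilde b(r)$ has a bounded, positive, non-constant $C^1$ solution on some model with $\log\vol B_r\le h(r)$ for $r\gg1$.
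\end{itemize}
\end{ThmB}

In Section 5 we exhibit a non-decreasing $f$ which satisfies the classical condition but not \eqref{KOp}. For such $f$ the theorem of \cite{MRS} is not a consequence of Theorem A. By Theorem B, no statement involving only upper bounds on the volume can contain it.

Theorem B(ii) leaves out the case where $G$ has different behaviour at $0$ and at $+\infty$, as for the mean curvature operator with $\ell\equiv1$. There the admissible volume growth may depend on $f$. For $b\equiv1$ we settle this case too, without assuming $(\chi)$.

\begin{ThmC}
Let $b\equiv1$ and assume $(F_1)$. Suppose that $G(t)\le Ct^{1/N}$ and $\vp(t)\ge ct^N$ on $(0,1]$ for some $N>0$, and set $G(0)=0$. Let $h>0$ be such that $h(r)/r$ is non-decreasing and $h(2r)\le Ch(r)$. The following are equivalent.
\begin{itemize}
\item[(a)] On every complete weighted manifold with $v=O(h)$, all solutions of \eqref{main} are non-positive or constant.
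\item[(b)] \KOs\ holds, and there is no $c>0$ for which
\begin{equation}\label{ode}
G(\alpha'(r))\ge c\,\frac r{h(r)}\,f(\alpha(r))\quad\text{a.e.}
\end{equation}
has a positive, increasing, locally Lipschitz solution $\alpha$ defined near $+\infty$.
\end{itemize}
\end{ThmC}

The proofs of non-existence use neither barriers nor comparison. Test functions depending on both $u$ and $r$, with an exponential profile, are familiar from \cite{PRS} and \cite[Section 5]{MRS}. The passage through a chain of radii in Section 3 is modelled on Grigor'yan's argument \cite{Gr}, with a function of $u$ in the role of time.

The sections are arranged as follows.
\begin{itemize}
\item[2] An a priori integral estimate.
\item[3] Proof of Theorem A.
\item[4] Existence of solutions and proof of Theorem B.
\item[5] Explicit forms of the Keller--Osserman condition.
\item[6] Proof of Theorem C.
\end{itemize}
The letters $c$ and $C$ denote positive constants whose value may change.

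\section{An a priori integral estimate}

In this section and in Proposition \ref{chain} we assume that $G$ is bounded on $(0,1]$, that \KOs\ holds, and that $\gamma\in\R$ satisfies $\inf_{[\gamma,+\infty)}f>0$. We treat two situations at once.
\begin{itemize}
\item[(I)] $(\chi)$ and $(b)$ hold, and $\rho(+\infty)=+\infty$. Dividing $\tilde b$ by a constant, which does not affect $(V)$, we may assume $\tilde b\le1$. We put $a=\tilde b(r)^{1/(\chi+1)}$ and $\varrho=\rho(r)$ where $r>r_0$, and $a=\varrho=0$ elsewhere.
\item[(II)] $b\equiv1$. We put $a\equiv1$ and $\varrho=r$.
\end{itemize}
In both cases $\varrho$ is a proper Lipschitz function on $M$, and $|\nabla\varrho|\le a\le1$ a.e. Given a solution $u$, set
\begin{gather*}
X=\frac{\vp(|\nabla u|)}{|\nabla u|}\nabla u,\qquad Q=b\,f(u)\,\ell(|\nabla u|),\\
\xi(t)=1-e^{-(t-\gamma)_+},\qquad V(R)=\vol_D\{\varrho<R\},
\end{gather*}
with $X=0$ where $\nabla u=0$. Note that $Q\ge0$ on $\{u>\gamma\}$. Integrals over subsets of $M$ are taken with respect to $dV_D$.

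Since $X$ and $Q$ are locally bounded, we may test \eqref{main} with $\xi(u)\psi$ for any compactly supported Lipschitz function $\psi\ge0$. This gives
\begin{equation}\label{test}
\int\xi(u)\psi\,Q+\int_{\{u>\gamma\}}\xi'(u)\psi\,|X||\nabla u|\le-\int\xi(u)\langle X,\nabla\psi\rangle .
\end{equation}
We shall use the chain rule $\nabla(W\circ u)=g(u)\nabla u$ a.e., valid when $W$ is a primitive of a bounded Borel function $g$.

\begin{lemma}\label{point}
There are a Borel function $\zeta:[\gamma,+\infty)\to[1,+\infty]$ with $L:=\int_\gamma^{+\infty}dt/\zeta<+\infty$, and a non-increasing $\lambda:[0,+\infty)\to\R^+$ with $\int_1^{+\infty}\lambda\,d\vp/\vp<+\infty$, such that
\begin{equation}\label{key}
a|X|\le\varepsilon^\chi\lambda(|\nabla u|)\,Q\qquad\text{a.e. on }\{u>\gamma,\ |\nabla u|<\varepsilon a\zeta(u)\}.
\end{equation}
Here $\varepsilon\in(0,1]$ is arbitrary in case \textup{(I)}, and $\varepsilon=1$ in case \textup{(II)}.
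\end{lemma}

\begin{proof}
Take $\zeta$ and $\lambda$ from \KOs, and extend them by $\zeta=1$ below $T$ and $\lambda=\lambda(1)$ on $[0,1]$. Since $G$ is bounded on $(0,1]$ and $\inf_{[\gamma,+\infty)}f>0$, after multiplying $\lambda$ by a constant we have
\[
G(s)\le\lambda(s)f(t)\qquad\text{for }t\ge\gamma,\ 0<s<\zeta(t).
\]
We only need to consider points where $a>0$ and $\nabla u\neq0$. There $Q=bf(u)|X|/G(|\nabla u|)$, and case (II) follows at once.

In case (I) let $s=|\nabla u|/(\varepsilon a)$, so that $|\nabla u|\le s<\zeta(u)$. By $(\chi)$,
\[
G(|\nabla u|)\le C(\varepsilon a)^\chi G(s)\le C(\varepsilon a)^\chi\lambda(|\nabla u|)f(u).
\]
Since $b\ge ca^{\chi+1}$, we obtain \eqref{key} after multiplying $\lambda$ by another constant.
\end{proof}

\begin{proposition}\label{apriori}
There are constants $C$ and $T_0$ such that
\[
\int_{\{\varrho<R\}}\xi(u)\,Q\le C\,V(R+T_0)\qquad\text{for every }R>0 .
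\]
\end{proposition}

\begin{proof}
Let $W(t)=\int_\gamma^{\max\{t,\gamma\}}ds/\zeta(s)$ and $z=\varrho-W(u)$. Then $\varrho-L\le z\le\varrho$. Hence
\[
J(t)=\int_{\{z<t\}}\xi(u)\,Q
\]
is finite and non-decreasing, and it is enough to estimate $J(R)$.

On $\{u>\gamma\}$ we have $\langle X,\nabla z\rangle\le|X|\bigl(a-|\nabla u|/\zeta(u)\bigr)$. Where the right side is positive, \eqref{key} applies with $\varepsilon=1$. Distinguishing the cases $|\nabla u|\le s$ and $|\nabla u|>s$, we find that for every $s>0$
\[
\langle X,\nabla z\rangle\le\vp(s)+\lambda(s)Q\qquad\text{a.e. on }\{u>\gamma\}.
\]
Inequality \eqref{test} with $\psi=\min\{1,(t+d-z)_+/d\}$, $d>0$, now gives
\begin{equation}\label{iter}
J(t)\le\frac{\vp(s)}d\,V(t+d+L)+\frac{\lambda(s)}d\,J(t+d).
\end{equation}
If $\vp$ is bounded we use $\langle X,\nabla z\rangle\le\sup\vp$ instead, and the choice $d=1$ concludes the proof.

If $\vp$ is unbounded, define $s_n$ by $\vp(s_n)=4^n\vp(1)$, $n\ge0$. Since $\lambda$ is non-increasing,
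\[
\sum_{n\ge1}\lambda(s_n)\le\frac1{\log4}\int_1^{+\infty}\lambda\,\frac{d\vp}\vp<+\infty .
\]
Put $d_n=16\lambda(s_n)+2^{-n}$, $T_0=L+\sum d_n$, $t_0=R$ and $t_{n+1}=t_n+d_n$. By \eqref{iter},
\[
J(t_n)\le8^n\vp(1)V(R+T_0)+\tfrac1{16}J(t_{n+1}).
\]
The sequence $J(t_n)$ is bounded, so iteration yields $J(R)\le2\vp(1)V(R+T_0)$.
\end{proof}

\section{Proof of Theorem A}

We keep the notation of Section 2 and set $N(R)=\log\bigl(1+R\,V(4R)\bigr)$. The following criterion will also be used for Theorem C.

\begin{proposition}\label{chain}
Suppose that for arbitrarily large $R_1$ there exist radii $R_1,\dots,R_n$ with $R_{k+1}\ge3R_k$, levels $\gamma=\gamma_1<\dots<\gamma_{n+1}=+\infty$, and Borel functions $\sigma_k:[\gamma,+\infty)\to(0,+\infty]$ bounded away from zero, such that for $k=1,\dots,n$
\begin{gather}
\int_{\gamma_k}^{\gamma_{k+1}}\frac{dt}{\sigma_k(t)}\le R_k,\label{c1}\\
a|X|\le\frac{R_k}{N(R_k)}\,Q\qquad\text{a.e. on }\{u>\gamma,\ |\nabla u|<a\,\sigma_k(u)\}.\label{c2}
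\end{gather}
Then either $u\le\gamma$ on $M$ or $u$ is constant.
\end{proposition}

\begin{proof}
Take $R_1\ge T_0$ and write $N_k=N(R_k)$. For $t\ge\gamma$ define
\[
w_k(t)=\frac1{R_k}\int_{\gamma_k}^{\min\{t,\gamma_{k+1}\}}\frac{ds}{\sigma_k(s)},
\]
and let $w_k(t)=w_k(\gamma)$ for $t<\gamma$. Then $w_k\le1$ by \eqref{c1}, and $w_k\ge0$ on $[\gamma_k,+\infty)$. Let $\Psi_k$ be equal to $1$ on $(-\infty,0]$, to $0$ on $[1,+\infty)$, and to
\[
\Psi_k(z)=\frac{e^{N_k(1-z)}-1}{e^{N_k}-1}\qquad\text{on }[0,1].
\]
Put
\[
z_k=\frac\varrho{R_k}-1-w_k(u),\qquad\psi_k=\Psi_k(z_k),\qquad\psi=\max_{1\le k\le n}\psi_k .
\]
Then $\psi_k=0$ where $\varrho\ge3R_k$, and $\psi_k=1$ where $\varrho\le R_k$ and $u\ge\gamma_k$. In particular $\psi$ is Lipschitz and compactly supported.

We have $\nabla\psi=0$ a.e. on $\{\psi=0\}\cup\{\psi=1\}$. At almost every other point of $\{u>\gamma\}$ there is an index $k$ with $\psi=\psi_k\in(0,1)$ and $\nabla\psi=\nabla\psi_k$. At such a point $\varrho<3R_k$. Moreover $u<\gamma_{k+1}$, since otherwise $k<n$ and $\psi_{k+1}=1$. Hence, by \eqref{c2},
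\[
\langle X,\nabla z_k\rangle\le\frac{|X|}{R_k}\Bigl(a-\frac{|\nabla u|}{\sigma_k(u)}\Bigr)\le\frac Q{N_k}.
\]
On $(0,1)$ we have $-\Psi_k'=N_k\bigl(\Psi_k+(e^{N_k}-1)^{-1}\bigr)$, and $e^{N_k}-1=R_kV(4R_k)$. We conclude that
\[
-\langle X,\nabla\psi\rangle\le\psi\,Q+\sum_{k=1}^n\frac{\mathbf 1_{\{\varrho<3R_k\}}}{R_kV(4R_k)}\,Q\qquad\text{a.e. on }\{u>\gamma\}.
\]
We insert this into \eqref{test}, cancel the term $\int\xi(u)\psi Q$ and apply Proposition \ref{apriori}. The result is
\[
\int_{\{\varrho<R_1,\ u>\gamma\}}\xi'(u)|X||\nabla u|\le C\sum_{k=1}^n\frac{V(3R_k+T_0)}{R_kV(4R_k)}\le\frac{C}{R_1},
\]
with $C$ independent of $R_1$. Letting $R_1\to+\infty$ shows that $\nabla u=0$ a.e. on $\{u>\gamma\}$. Since $M$ is connected, $(u-\gamma)_+$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem A]
Condition $(V)$ forces $\rho(+\infty)=+\infty$, so we are in case (I). We claim that if \KOs\ holds and $\inf_{[\gamma,+\infty)}f>0$, then $u\le\gamma$. Put $H(R)=\log(2+V(R))$. Then $H(\rho(r))=v(r)$, and $N(R)\le\log R+H(4R)$ for $R\ge1$.

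Suppose first that $\chi\le0$. By $(V)$ there are arbitrarily large $R_1\ge L$ with $\lambda(0)N(R_1)\le R_1$. By \eqref{key}, Proposition \ref{chain} applies with $n=1$ and $\sigma_1=\zeta$.

Suppose next that $\chi>0$. Given $R_1\ge1$, let $R_k=3^{k-1}R_1$ and
\[
\varepsilon_k=\min\Bigl\{1,\Bigl(\frac{R_k}{\lambda(0)N(R_k)}\Bigr)^{1/\chi}\Bigr\},\qquad\sigma_k=\varepsilon_k\zeta .
\]
Then \eqref{key} gives \eqref{c2}. We check that $\sum\varepsilon_kR_k=+\infty$. This is clear if $\varepsilon_k=1$ infinitely often. Otherwise $N(R_k)>R_k/\lambda(0)$ for large $k$, and therefore $N(R_k)\le2H(4R_k)$ for large $k$. Since $H$ is non-decreasing,
\[
\varepsilon_kR_k\ge c\int_{4R_k}^{4R_{k+1}}\Bigl(\frac R{H(R)}\Bigr)^{1/\chi}dR,
\]
and the series diverges by $(V)$.

Now let $\gamma_1=\gamma$. As long as $\int_{\gamma_k}^{+\infty}dt/\zeta>\varepsilon_kR_k$, choose $\gamma_{k+1}$ so that $\int_{\gamma_k}^{\gamma_{k+1}}dt/\zeta=\varepsilon_kR_k$. When this fails, put $\gamma_{k+1}=+\infty$ and stop. The process does stop, because $L<+\infty$, and \eqref{c1} holds. Proposition \ref{chain} proves the claim, and with it (ii).

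To prove (i), suppose that $f(u^*)>0$. We may change $f$ on $(u^*,+\infty)$, keeping it continuous and positive there, so that for large $t$
\[
f(t)\ge\max_{1\le s\le t^2}G(s)\bigl(1+\vp(s)\bigr).
\]
Then $u$ is still a solution, and \KOs\ holds with $\zeta(t)=t^2$ and $\lambda=1/(1+\vp)$. The claim, applied with $\gamma$ slightly smaller than $u^*$, gives a contradiction.
\end{proof}

\section{Existence of solutions and proof of Theorem B}

Assume $(F_1)$ and put
\[
f_0(t)=\Bigl(1+\frac t{1+t}\Bigr)\max_{[0,t]}f .
\]
This function is continuous and strictly increasing, with $f_0(0)=0$ and $f\le f_0\le Cf$ on $\R^+$. In particular \KOs\ holds for $f$ if and only if it holds for $f_0$. The idea is to prescribe the profile of the solution first, and then to choose the metric.

\begin{lemma}\label{model}
Let $\tilde b$ be continuous and positive on $[0,+\infty)$, and let $r_1>0$. Let $\alpha:[r_1,+\infty)\to\R^+$ be locally Lipschitz, with $\alpha'$ positive and locally bounded away from zero. Set
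\[
Y(r)=\int_{r_1}^r\frac{\tilde b\,f_0(\alpha)}{G(\alpha')}.
\]
Then there is a model on which \eqref{main} with $b=\tilde b(r)$ has a positive non-constant $C^1$ solution $u\le\sup\alpha$, and for which
\[
\vol B_r\le C+C\int_{r_1}^r\frac{e^{Y}}{\vp(\alpha')}\qquad\text{for }r\ge r_1 .
\]
\end{lemma}

\begin{proof}
Fix $\kappa>0$ with $m\kappa>\tilde b(0)f_0(\alpha(r_1))\ell(0)$. On compact intervals, $\vp(\alpha')$ takes values in compact subsets of the open interval $\vp(\R^+)$. Mollification, a partition of unity and dominated convergence therefore provide a smooth $P:\R^+\to\vp(\R^+)$, equal to $\kappa r$ near $0$, such that $\omega=\vp^{-1}(P)$ satisfies
\begin{gather*}
\int_0^{r_1}\omega+\int_{r_1}^{+\infty}|\omega-\alpha'|\le\frac{\alpha(r_1)}2,\\
\int_{r_1}^{+\infty}\Bigl\{\tilde bf_0(\alpha)\Bigl|\frac1{G(\omega)}-\frac1{G(\alpha')}\Bigr|+e^Y\Bigl|\frac1P-\frac1{\vp(\alpha')}\Bigr|\Bigr\}\le1 .
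\end{gather*}
Let $u(r)=\alpha(r_1)/2+\int_0^r\omega$. Then $u'(0)=0$, and $u\le\alpha$ on $[r_1,+\infty)$.

The function $y=\tilde bf(u)/G(\omega)=\tilde bf(u)\ell(\omega)/P$ is continuous on $\R^+$ and smaller than $m/r$ near $0$. It also satisfies $\int_{r_1}^ry\le Y(r)+1$. Choose a smooth $\tilde y\ge y$, equal to $m/r$ near $0$, with $\tilde y-y\in L^1(+\infty)$. Let $\Phi$ be the solution of $\Phi'=\tilde y\Phi$ which equals $\kappa r^m$ near $0$. Then $\Phi\le Ce^Y$ on $[r_1,+\infty)$.

The function $A=\Phi/P$ is smooth, positive, and equal to $r^{m-1}$ near $0$. So $dr^2+A^{2/(m-1)}g_{S^{m-1}}$ defines a model, and its volume satisfies the stated bound. The vector field $X=P\,\partial_r$ is smooth, also at the origin, and
\[
\diver X=\frac{(AP)'}A=P\tilde y\ge Py=\tilde b\,f(u)\,\ell(u').\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem B(i)]
\emph{Case 1: $\vp$ is unbounded.} Define $s_n$ by $\log\vp(s_n)=2^n$, for $n\ge n_0$, where $n_0$ is such that $s_{n_0}\ge1$. Let $g_n=\max_{[s_n,s_{n+1}]}G$ and
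\[
S_n(y)=\min\{s\in[s_n,s_{n+1}]:G(s)\ge y\},\qquad S_n(y)=+\infty\ \text{ if }y>g_n .
\]
We define $t_n$ and $\lambda_n$ inductively, starting from $t_{n_0}=1$. Given $t_n$, consider
\[
I_n(\lambda)=\int_{t_n}^{+\infty}\frac{dt}{S_n(\lambda f_0(t))},\qquad\lambda>\lambda_*:=\frac{g_n}{\sup f_0}.
\]
This integral is finite. It is continuous in $\lambda$ by dominated convergence, because $S_n$ is monotone and $f_0$ is strictly increasing. It vanishes for $\lambda\ge g_n/f_0(t_n)$ and tends to $+\infty$ as $\lambda\downarrow\lambda_*$. Hence there is $\lambda_n>\lambda_*$ with
\[
I_n(\lambda_n)=L_n:=\min\{1,2^{n-2}\lambda_n\}.
\]
Define $t_{n+1}>t_n$ by $\lambda_nf_0(t_{n+1})=g_n$, and put $\sigma(t)=S_n(\lambda_nf_0(t))$ on $[t_n,t_{n+1})$. Then $\int_{t_n}^{t_{n+1}}dt/\sigma=L_n$.

We claim that $\sum L_n=+\infty$. Suppose not. Then $\sum2^n\lambda_n<+\infty$. Let $\lambda(s)=\sup_{k\ge n}\lambda_k$ on $[s_n,s_{n+1})$, so that
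\[
\int_{s_{n_0}}^{+\infty}\lambda\,\frac{d\vp}\vp=\sum_n2^n\sup_{k\ge n}\lambda_k\le2\sum_k2^k\lambda_k<+\infty .
\]
Let $\zeta=\sigma$ on $[1,\sup t_n)$ and $\zeta=+\infty$ afterwards. Then $1/\zeta$ is integrable. If $s\in[s_j,s_{j+1})$, $t\geq1$ and $s<\zeta(t)$, then necessarily $t\ge t_j$, and there are two possibilities.
\begin{itemize}
\item If $t<t_{j+1}$, then $G(s)<\lambda_jf_0(t)$ by the definition of $S_j$.
\item If $t\ge t_{j+1}$, then $G(s)\le g_j=\lambda_jf_0(t_{j+1})\le\lambda_jf_0(t)$.
\end{itemize}
Extending $\lambda$ to $[1,s_{n_0})$ by a large constant, we obtain \KOs. This contradiction proves the claim.

By the claim, the formula $r-1=\int_1^{\alpha(r)}dt/\sigma$ defines $\alpha$ on the whole of $[1,+\infty)$. The set where $t_n\le\alpha<t_{n+1}$ is an interval of length $L_n\le1$. Almost everywhere on it,
\[
s_n\le\alpha'\le s_{n+1}\qquad\text{and}\qquad\frac{f_0(\alpha)}{G(\alpha')}\le\frac1{\lambda_n}.
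\]
So, with $\tilde b\equiv1$, we have $Y\le\sum_{j\le n}L_j/\lambda_j\le2^{n-1}$ on this interval, while $\vp(\alpha')\ge e^{2^n}$. Lemma \ref{model} gives a model of volume at most $C+C\sum e^{-2^{n-1}}<+\infty$.

\emph{Case 2: $\vp$ is bounded.} Let $S(y)=\min\{s\ge1:G(s)\ge y\}$, with $\min\emptyset=+\infty$. If $1/S(\lambda f_0)\in L^1(+\infty)$ for some constant $\lambda>0$, then \KOs\ holds with this $\lambda$ and $\zeta=S(\lambda f_0)$. So all these integrals diverge; in particular the non-decreasing functions $S(\lambda f_0)$ are finite.

Choose $1=t_0<t_1<\cdots$ with $\int_{t_n}^{t_{n+1}}dt/S(2^nf_0(t))=1$. Put $\sigma=S(2^nf_0)$ on $[t_n,t_{n+1})$ and define $\alpha$ as before. Then $\alpha'\ge1$ and $Y\le\sum2^{-n}$, and Lemma \ref{model} gives $\vol B_r=O(r)$.
\end{proof}

\begin{proof}[Proof of Theorem B(ii)]
We may take $r_0=0$. Then $(1+r)^{-1}\le\rho'\le1$ and $\log(1+r)\le\rho\le r$. Fix $\varepsilon>0$.

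Let $\chi>0$. Define $H$ by $H(\rho(r))=h(r)$, and put $k(s)=(s/H(s))^{1/\chi}$. By assumption $k\in L^1(+\infty)$. Since $H$ is non-decreasing, $k(s)\le C\int_{s/2}^sk(t)\,dt/t$. Therefore
\[
\bar k(s):=\sup_{t\ge s}k(t)\le C\int_{s/2}^{+\infty}k(t)\,\frac{dt}t,
\]
and $\bar k\in L^1(+\infty)$ by Fubini's theorem. As $\bar k$ is non-increasing, $s\bar k(s)\to0$. Hence $h\ge\rho^{\chi+1}$ for large $r$, and $\log r=o(h(r))$. Let
\[
\alpha(r)=\varepsilon+\int_{\rho(r_1)}^{\rho(r)}\bigl(\bar k(s)+s^{-2}\bigr)\,ds,
\]
with $r_1$ so large that $\alpha\le2\varepsilon$ and $\alpha'\le1$. Since $\tilde b=(\rho')^{\chi+1}$,
\[
Y(r)\le Cf_0(2\varepsilon)\int_{\rho(r_1)}^{\rho(r)}\bar k^{-\chi}\le Cf_0(2\varepsilon)\,\rho(r)\,k(\rho(r))^{-\chi}=Cf_0(2\varepsilon)\,h(r).
\]

If $\chi=0$, then $h\ge c\rho$ for large $r$, and again $\log r=o(h(r))$ because $\mu<1$. We take $\alpha(r)=\varepsilon+\int_{r_1}^rs^{-2}ds$ with $r_1$ large, and obtain the same bound on $Y$.

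In both cases $C$ does not depend on $\varepsilon$, so $Y\le h/2$ if $\varepsilon$ is small. Moreover $\alpha'\ge cr^{-3}$. Lemma \ref{model} gives $\vol B_r\le Cr^{3N+1}e^{h(r)/2}$, which is at most $e^{h(r)}$ for large $r$.
\end{proof}

\section{Explicit forms of the Keller--Osserman condition}

\begin{proposition}\label{explicit}
Assume $(F_1)$, and let $G(t)\asymp t^\chi$ as $t\to+\infty$, with $\chi>0$.
\begin{itemize}
\item[(i)] If $\vp$ is bounded, \KOs\ is equivalent to $f^{-1/\chi}\in L^1(+\infty)$.
\item[(ii)] If $\log\vp(t)\asymp\log t$ as $t\to+\infty$, \KOs\ is equivalent to \eqref{KOp}.
\item[(iii)] Condition \eqref{KOp} implies $F^{-1/(\chi+1)}\in L^1(+\infty)$. The converse holds if $f(t)/t^\chi$ is $C$-increasing for large $t$, but it fails for some non-decreasing $f$.
\end{itemize}
\end{proposition}

\begin{proof}
If \KOs\ holds, then $\zeta^\chi\le Cf$ because $\lambda$ is bounded, and so $f^{-1/\chi}\in L^1(+\infty)$. If $\vp$ is bounded, the converse follows by taking $\lambda$ constant and $\zeta=\max\{1,f^{1/\chi}\}$. This proves (i).

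For the rest of the proof let $\delta=\chi/(\chi+1)$, $T_n=\exp(2^n)$, and
\[
\tau_n=\int_{T_n}^{T_{n+1}}f^{-1/\chi},\qquad e_n=2^{n(1-\delta)}\tau_n^\delta .
\]
By monotonicity of the inner integral, \eqref{KOp} is equivalent to the convergence of $\sum_n2^{n(1-\delta)}(\sum_{j\ge n}\tau_j)^\delta$. Since $\tau_n^\delta\le(\sum_{j\ge n}\tau_j)^\delta\le\sum_{j\ge n}\tau_j^\delta$, it is also equivalent to $\sum e_n<+\infty$.

(ii) For non-increasing $\lambda$, the layer-cake formula shows that $\int^{+\infty}\lambda\,d\vp/\vp$ and $\int^{+\infty}\lambda\,ds/s$ converge together. Suppose that $\sum e_n<+\infty$. Put $\Lambda_n=2^{-n}e_n$ and
\begin{gather*}
\zeta(t)=\max\bigl\{1,\min\{t^2,(\Lambda_nf(t))^{1/\chi}\}\bigr\}\quad\text{on }[T_n,T_{n+1}),\\
\lambda(s)=C\sup\{\Lambda_n:T_{n+2}>s\}.
\end{gather*}
If $t\in[T_n,T_{n+1})$ and $1\le s<\zeta(t)$, then $s<T_{n+2}$ and $s^\chi<\Lambda_nf(t)$. Hence $G(s)\le\lambda(s)f(t)$ for a suitable $C$. Since $\Lambda_n^{-1/\chi}\tau_n=e_n$,
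\[
\int^{+\infty}\frac{dt}\zeta\le C+\sum e_n,\qquad\int_1^{+\infty}\lambda\,\frac{ds}s\le C\sum2^{n+2}\Lambda_n=4C\sum e_n .
\]
So \KOs\ holds.

Conversely, assume \KOs. Since $f^{-1/\chi}$ is integrable at infinity and $f$ is $C$-increasing, $f(t)\ge ct^\chi$ for large $t$. Put $\Lambda(t)=\lambda(\sqrt t)+t^{-\chi/2}$. Considering separately $\zeta(t)>\sqrt t$ and $\zeta(t)\le\sqrt t$, we find $\zeta^\chi\le C\Lambda f$ for large $t$. Thus
\[
e_n\le C\bigl(2^n\Lambda(T_n)\bigr)^{1-\delta}\Bigl(\int_{T_n}^{T_{n+1}}\frac{dt}\zeta\Bigr)^{\delta}.
\]
Now $\sum2^n\Lambda(T_n)\le2\int_1^{+\infty}\Lambda\,dt/t<+\infty$, and H\"older's inequality gives $\sum e_n<+\infty$.

(iii) Let $g(t)=(t^\chi/f(t))^{1/(\chi+1)}$. Since $c\,tf(t/2)\le F(t)\le C\,tf(t)$, the classical condition amounts to $\int^{+\infty}g\,dt/t<+\infty$. By H\"older's inequality $\int_{T_n}^{T_{n+1}}g\,dt/t\le e_n$, which gives the first assertion. If $1/g$ is $C$-increasing, then $\tau_n=\int_{T_n}^{T_{n+1}}g^{1/\delta}dt/t\le C2^ng(T_n)^{1/\delta}$. Hence
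\[
e_n\le C2^ng(T_n)\le C\int_{T_{n-1}}^{T_n}g\,\frac{dt}t,
\]
which gives the second.

Finally, let $f$ be non-decreasing, satisfy $(F_1)$, and be equal to the constant $c_n=T_{n+1}^\chi\log T_{n+1}$ on $[T_n,T_{n+1}-1]$ for every $n\ge1$. Then $F(t)\ge c_n(t-T_n)$ on $[T_n,T_{n+1}]$, so
\[
\int_{T_n}^{T_{n+1}}F^{-1/(\chi+1)}\le C\,T_{n+1}^{\delta}\,c_n^{-1/(\chi+1)}\le C\,2^{-n/(\chi+1)},
\]
and the classical condition holds. On the other hand $\tau_n\ge c\,2^{-n/\chi}$. Therefore $e_n\ge c$, and \eqref{KOp} fails.
\end{proof}

\begin{proof}[Proof of Corollaries A1 and A2]
In both cases $G(t)=t^\chi$. With $\tilde b=Cr^{-\mu}$ we have $\rho\asymp r^{1-\mu/(\chi+1)}$ if $\mu<\chi+1$, and $\rho\asymp\log r$ if $\mu=\chi+1$. So $(V)$ is \eqref{Vmu}. Apply Theorem A and Proposition \ref{explicit}.
\end{proof}

For $\chi=1$, the last example and Theorem B(i) give a non-decreasing $f$ with $F^{-1/2}\in L^1(+\infty)$, together with a complete surface of finite area on which \eqref{poisson} has a positive solution.

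\begin{remark}\label{rem}
Let $\vp\in C^1(\R^+)$, let $K$ be a homeomorphism of $[0,+\infty)$, and assume $(F_1)$. Put $\zeta=K^{-1}\circ F$ and define $\lambda_0$ by $\lambda_0(\zeta(t))=G(\zeta(t))/f(t)$. Substituting $s=\zeta(t)$, that is, $K(s)=F(t)$, we get
\[
\int^{+\infty}\lambda_0\,\frac{d\vp}\vp=\int^{+\infty}\frac{dK(s)}{s\,f(\zeta^{-1}(s))}=\int^{+\infty}\frac{dt}{\zeta(t)} .
\]
Hence, if $G$ is $C$-increasing and $f/G(\zeta)$ is $C$-increasing for large $t$, then \KO\ implies \KOs, with $\lambda(s)=C\sup_{s'\ge s}\lambda_0(s')$.

For some operators no regularity of $f$ is needed. Take $\vp(t)=te^{t^2}$ and $\ell(t)=t^q$ with $0\le q<1$, an example considered in \cite{MRS}. Here \KO\ reads $(\log F)^{-1/2}\in L^1(+\infty)$. It implies $\log F\ge t^2$, and hence $\log f\ge\frac12\log F$, for large $t$. So \KOs\ holds with $\zeta=\frac12\sqrt{\log f}$ and $\lambda(s)=e^{-s^2}$.
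\end{remark}

\section{Proof of Theorem C}

Assume (a). Then \KOs\ holds by Theorem B(i). Suppose that $\alpha$ solves \eqref{ode}. The doubling property makes $h$ polynomially bounded, and $f(\alpha)$ is bounded away from zero. So the bound on $G$ near $0$ gives $\alpha'\ge r^{-N'}$ for some $N'$ and all large $r$. Moreover, with $\tilde b\equiv1$,
\[
Y(r)\le C\int_{r_1}^r\frac{h(s)}s\,ds\le Ch(r).
\]
Lemma \ref{model} then produces a positive non-constant solution on a model with $v=O(h)$. This contradicts (a), and so (b) holds.

Conversely, assume (b). Let $v=O(h)$, let $u$ be a solution, and fix $\gamma>0$. We are in case (II) of Section 2, and $N(R)\le Ch(R)$ for large $R$. Choose $c_1>0$ such that $c_1f_0(t)/h(R)\le f(t)/N(R)$ for all $t>0$ and all large $R$. For $R_1$ large, put $R_k=3^{k-1}R_1$ and
\[
\sigma_k(t)=\min\Bigl\{s>0:G(s)\ge\frac{c_1R_k}{h(R_k)}f_0(t)\Bigr\},\qquad t\ge\gamma,
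\]
with $\min\emptyset=+\infty$. Each $\sigma_k$ is non-decreasing, and it is positive because $G(0^+)=0$. Where $u>\gamma$ and $0<|\nabla u|<\sigma_k(u)$ we have
\[
|X|=\frac{G(|\nabla u|)}{f(u)}\,Q\le\frac{R_k}{N(R_k)}\,Q,
\]
so \eqref{c2} holds.

Let $\gamma_1=\gamma$. As long as $\int_{\gamma_k}^{+\infty}dt/\sigma_k>R_k$, define $\gamma_{k+1}$ by $\int_{\gamma_k}^{\gamma_{k+1}}dt/\sigma_k=R_k$, and note that then $\sigma_k(\gamma_{k+1})<+\infty$. Suppose that this never stops. Then the formulas
\[
r-\frac{R_k}2=\int_{\gamma_k}^{\alpha(r)}\frac{dt}{\sigma_k(t)},\qquad\frac{R_k}2\le r\le\frac{R_{k+1}}2,
\]
define a positive, increasing, locally Lipschitz function $\alpha$ on $[R_1/2,+\infty)$. On the $k$-th interval $\alpha'=\sigma_k(\alpha)$ a.e., and the properties of $h$ give
\[
G(\alpha')\ge\frac{c_1R_k}{h(R_k)}f_0(\alpha)\ge c\,\frac r{h(r)}f(\alpha),
\]
with $c$ independent of $k$. This is excluded by (b).

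The process therefore stops at some index $n$, and \eqref{c1} holds with $\gamma_{n+1}=+\infty$. By Proposition \ref{chain}, either $u$ is constant or $u\le\gamma$. Since $\gamma>0$ is arbitrary, (a) follows. \qed

\end{document}
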